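\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\sh}{\mathsf{S}}
\newcommand{\ub}{\bar u}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\negl}{O(\sigma^\infty)}

\title[Pulse packets in synfire chains]{Attractor, saddle and separatrix for synfire chains of noisy integrate-and-fire neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

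\begin{document}

\begin{abstract}
We study the transmission of a volley of spikes along a feed-forward chain of populations of noisy leaky integrate-and-fire neurons. For small noise we prove the phase portrait found numerically by Diesmann, Gewaltig and Aertsen. Exactly two narrow volleys travel without change of shape. One is exponentially stable and the other is a saddle. For a given stimulus shape, a single critical amplitude separates extinction from convergence to the stable volley, and the critical stimulus converges to the saddle. No moment closure is used.

\vspace{5pt}
\noindent{\sc Keywords:} synfire chain; pulse packet; noisy integrate-and-fire model; first hitting times; travelling wave; sharp threshold.
\end{abstract}

\maketitle

\section{Introduction}

A synfire chain is a sequence of layers of neurons in which each layer excites the next. Abeles \cite{Abeles} proposed it as an explanation of precisely timed spike patterns in the cortex, and it has become a standard model of signal transmission in the brain; see the review \cite{KRA}. The basic question is whether a volley of nearly simultaneous spikes can cross arbitrarily many layers when every neuron is noisy.

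Diesmann, Gewaltig and Aertsen \cite{DGA} answered this by simulating integrate-and-fire neurons (see also \cite{DGRA}). They summarized a volley by its size and temporal spread, and observed the following behavior of the map from one layer to the next:
\begin{itemize}
\item[(i)] there is an attracting `pulse packet', in which almost every neuron fires within a short time;
\item[(ii)] there is a second packet, smaller and broader, which is a saddle;
\item[(iii)] the volleys attracted to the saddle form a separatrix between those that die out and those that converge to the first packet.
\end{itemize}

Several theories reproduce parts of this picture. C\^ateau and Fukai \cite{CF} iterate the Fokker--Planck equation of the leaky integrate-and-fire model numerically. Kistler and Gerstner \cite{KG} replace the threshold by a firing probability that is linear in the potential, and follow the moments of the firing time. Goedeke and Diesmann \cite{GD} approximate the firing intensity by a function of the mean potential and its slope, and identify the rising phase of the potential as the cause of synchronization. A scalar map for instantaneous synapses is used in \cite{JTM}, and a moment description in \cite{HHLF}. On the rigorous side there is a substantial theory of well-posedness and mean-field limits for recurrent networks \cite{CCP,DIRT,IT,HPRS}, and the persistence of synchrony under weak noise in finite recurrent networks is treated in \cite{GT}. To our knowledge, however, none of (i)--(iii) has been proved for noisy neurons with a threshold.

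There are several obstacles. The true layer map acts on measures on the whole time axis, and it is defined by hitting times of a moving boundary, for which there is no formula. It does not preserve order, because extra input advances spikes and so lowers the firing rate later on. It has a neutral direction, given by time translation. Finally, the neurons fire spontaneously ahead of the volley and behind it, and these spikes are transmitted too.

In this article we prove (i)--(iii) for all sufficiently small noise (Theorems \ref{thm:stable}, \ref{thm:saddle} and \ref{thm:sep}). If $\sigma$ is the noise amplitude, the stable packet is asymptotically Gaussian with width of order $\sigma$. The saddle has an explicit non-Gaussian shape with width of order $\sqrt\sigma$. We also show that a chain with $N$ neurons per layer transmits a volley through exponentially many layers.

The proof combines Girsanov's theorem with the regularity of the synaptic kernel. Inglis and Talay \cite{IT} used this combination to estimate the map from input to mean spike count on a bounded time interval, and thereby to solve a McKean--Vlasov equation. We need a version on the whole line, with the correct dependence on $\sigma$. A change of the input of size one moves the law of the spike time by $O(1/\sigma)$ in total variation. The next layer sees this law only through the kernel, and hence mainly through its first moments. The first moment is removed by a translation, and what remains, apart from the total mass, carries the square of the width of the volley. When the width is $O(\sigma)$ this gives a contraction by a factor $O(\sigma)$. When the width is $O(\sqrt\sigma)$ the two effects balance, and we show instead that the derivative of the map is close to having rank one.

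Section \ref{sec:main} contains the model and the results, and Section \ref{sec:deriv} derives the model from a finite network. The stable packet is constructed in Section \ref{sec:stable}, and the saddle and the separatrix in Section \ref{sec:saddle}. Open questions are listed in Section \ref{sec:concl}. An estimate on the memory of a single neuron is proved in the Appendix.

\vspace{0.3cm}
\noindent\textit{General notation:} We identify measures on $\R$ with their densities, and write $\sh_cg=g(\cdot+c)$ for the translate of a function or a measure. With $\gamma>0$ as in Assumptions \ref{ass} below, we set
\[
\|g\|:=\sup_{t}e^{\gamma|t|}\big(|g(t)|+|g'(t)|\big),\qquad \|\mu\|_*:=\sup_t e^{\gamma|t|}\,|\mu|((t,t+1])
\]
for $g\in C^1(\R)$ and for a signed measure $\mu$. For an interval $H$ we put $|g|_{1,H}:=\sup_H(|g|+|g'|)$, and $|g|_{2,H}$ is $|g|_{1,H}$ plus the Lipschitz constant of $g'$ on $H$. Unless stated otherwise, the constants $c,C>0$ do not depend on $\sigma$, and $o(1)$ refers to $\sigma\to0$. A quantity is $\negl$ if it is $O(\sigma^k)$ for every $k$.

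\section{Main results}\label{sec:main}

We take the membrane time constant as the unit of time, put the resting and reset potentials at $0$, and put the threshold at $1$. The input to a neuron is described by the potential $u$ that it would produce without noise or threshold. While the neuron is active, its potential solves
\begin{equation}\label{neuron}
dV_t=\big(-V_t+u(t)+u'(t)\big)\,dt+\sigma\,dW_t,\qquad t\in\R.
\end{equation}
When $V$ hits $1$ the neuron spikes, is refractory for a fixed time $\rho>0$, and then restarts from $0$. Let $M$ be the sum of the Dirac masses at the spike times, and let $\Phi(u):=\E M$ be the firing rate. If $G$ is the postsynaptic potential and $r^0$ is the stimulus, the firing rates of the successive layers are
\begin{equation}\label{chain}
r^n=\Phi(u^n),\qquad u^n=G*r^{n-1},\qquad n\ge1 .
\end{equation}

\begin{assumptions}\label{ass}
The kernel $G$ has the following properties.
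\begin{itemize}
\item $G\ge0$ is $C^1$ with Lipschitz derivative, vanishes on $(-\infty,0]$ and is $C^4$ on $(0,\infty)$. Moreover $|G|+|G'|+|G''|\le Ce^{-2\gamma t}$ for some $\gamma\in(0,1/8]$.
\item $G$ attains its maximum $A$ at a single point $t_*$, with $G'>0$ on $(0,t_*)$ and $G''(t_*)<0$.
\item $A>1$, and the point $t_1\in(0,t_*)$ with $G(t_1)=1$ satisfies
\begin{equation}\label{single}
\sup_{t\ge s\ge t_1+\rho}\big(G(t)-e^{s-t}G(s)\big)<1 .
\end{equation}
\end{itemize}
\end{assumptions}

The last item ensures that a noiseless neuron answers a fully synchronous volley with exactly one spike. Assumptions \ref{ass} are in force throughout.

The recursion has a constant solution $r^n\equiv\nu$, the background, with $0<\nu\le e^{-c/\sigma^2}$ (Section \ref{sec:deriv}). We write $\ub:=\nu\int G$ for the corresponding input. A \emph{pulse packet with delay $d$} is a positive measure $r$ such that
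\[
0<\|r-\nu\|_*<\infty,\qquad \Phi(G*r)=r(\cdot-d).
\]
A stimulus \emph{dies out} if $\|r^n-\nu\|_*\to0$ geometrically in $n$. It is \emph{attracted} to the packet $r$ if $\|\sh_{nd+c}\,r^n-r\|_*\to0$ geometrically for some $c\in\R$. A \emph{$\delta$-volley of mass $m\in[0,1]$} is a positive measure $\nu+\mu_0+\mu_1$, where $\mu_0\ge0$ has mass $m$ and is carried by $[-\delta,\delta]$, and $\|\mu_1\|_*\le\delta$.

Let $Z$ be a centred Gaussian variable of variance $1/2$. Put $q(h):=\PP(Z+h>0)$, and define $h_*$ by $q(h_*)=1/A$. The first result describes the attractor.

\begin{thm}\label{thm:stable}
For every small enough $\delta>0$ there is $\sigma_0>0$ such that, for $\sigma<\sigma_0$, there is a pulse packet $r^\sharp$ which attracts every $\delta$-volley of mass at least $1-\delta$. The convergence is geometric with ratio at most $C\sigma$. Moreover $\|r^\sharp-\nu-\mathrm{Law}(\tau^\sharp)\|_*=\negl$ for a centred random variable $\tau^\sharp$. As $\sigma\to0$, the delay of $r^\sharp$ tends to $t_1$ and
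\[
\tau^\sharp/\sigma\ \Rightarrow\ Z/G'(t_1).
\]
\end{thm}

The second result gives the saddle and classifies all narrow volleys.

\begin{thm}\label{thm:saddle}
For every small enough $\delta>0$ there is $\sigma_0>0$ such that the following hold for $\sigma<\sigma_0$.
\begin{itemize}
\item[(a)] Up to translation, exactly two $\delta$-volleys are pulse packets: $r^\sharp$ and a second one, $r^\flat$.
\item[(b)] Every $\delta$-volley dies out, or is attracted to $r^\sharp$, or is attracted to $r^\flat$.
\item[(c)] For all small $\theta\neq0$, the stimulus $r^\flat+\theta\,r^\flat\Ind_{[-\delta,\delta]}$ is attracted to $r^\sharp$ if $\theta>0$, and dies out if $\theta<0$.
\item[(d)] $\|r^\flat-\nu-m^\flat\,\mathrm{Law}(\tau^\flat)\|_*=\negl$, where $m^\flat=1/A+O(\sigma)$ and $\tau^\flat$ is centred. As $\sigma\to0$, the delay of $r^\flat$ tends to $t_*$ and $\tau^\flat/\sqrt\sigma\Rightarrow\E\Theta-\Theta$, where $\Theta$ has the law of
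\[
\big(2A(Z+h_*)/|G''(t_*)|\big)^{1/2}\quad\text{given } Z+h_*>0 .
\]
\end{itemize}
\end{thm}

The third result locates the separatrix, and allows broad stimuli. Call a function $p\ge0$ with $\|p\|<\infty$ a \emph{profile} if it has maximum $1$, attained at a single point $t_p$, if it is nondecreasing on $(-\infty,t_p]$ and strictly increasing there wherever it is positive, and if it is $C^2$ near $t_p$ with $p''(t_p)<0$. Call $\bar\lambda>1$ \emph{admissible} if \eqref{single} holds for $\bar\lambda p$, with $t_1$ replaced by the first time at which $\bar\lambda p=1$. Every $\bar\lambda$ close enough to $1$ is admissible. The function $\hat G:=G/A$ is a profile, and $A$ is admissible for it.

\begin{thm}\label{thm:sep}
Let $\mu$ be a positive measure with $\|\mu\|_*<\infty$ such that $p=G*\mu$ is a profile, and let $\bar\lambda$ be admissible. For all small enough $\sigma$ there is a number $\lambda_c$ such that the stimulus $\nu+\lambda\mu$ dies out for $0\le\lambda<\lambda_c$, is attracted to $r^\flat$ for $\lambda=\lambda_c$, and is attracted to $r^\sharp$ for $\lambda_c<\lambda\le\bar\lambda$. Moreover
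\[
\lambda_c=1+h_*\sigma+o(\sigma).
\]
\end{thm}

\begin{rem}[Comparison with earlier work]
The recursion \eqref{chain} is the white-noise model that underlies Fokker--Planck computations such as those in \cite{CF}. The simulations in \cite{DGA} use a more detailed neuron and a shot-noise background. Our theorems concern the exact, infinite-dimensional recursion, with the reset, the refractory period and spontaneous firing included. Their limitation is that $\sigma$ must be small, and we do not compute $\sigma_0$.
\end{rem}

\begin{example}
The usual alpha synapse is given by $G+G'=\alpha$, where $\alpha(t)=Jt_s^{-2}te^{-t/t_s}\Ind_{t>0}$. Let $\mu$ be a Gaussian or a Dirac mass, and put $f=G*\mu$. At a critical point $t$ with $f(t)>0$, the value $\alpha*\mu(t)=f(t)$ is a weighted mean of the earlier values of $\alpha*\mu$. Since $\alpha*\mu$ is log-concave and vanishes at $-\infty$, this forces $f''(t)=(\alpha*\mu)'(t)<0$. So $f/\max f$ is a profile, and Theorem \ref{thm:sep} covers the Gaussian stimuli used in \cite{DGA}. Condition \eqref{single} holds if $\int_\rho^\infty\alpha<1$. Take $t_s=1/30$ and $\rho=1/10$, that is, time constants of $10$, $1/3$ and $1$ ms for the membrane, the synapse and the refractory period. Then $A\ge G(1/6)>0.81J$ and $\int_\rho^\infty\alpha=4e^{-3}J$, so Assumptions \ref{ass} hold for all $J\in[5/4,5]$.
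\end{example}

We end with a consequence for the finite network defined in the next section.

\begin{cor}\label{cor}
Consider $N$ neurons per layer, with all weights equal to $1/N$, and let the stimulus be $\nu$ plus a unit Dirac mass at $0$. For each $\eta>0$ and all small enough $\sigma$ there is $c>0$ such that, for large $N$, the following holds with probability at least $1-e^{-cN}$. In each of the first $e^{cN}$ layers, at least $(1-\eta)N$ neurons fire in a common interval of length $2\sqrt\sigma$.
\end{cor}

\section{Derivation of the recursion \eqref{chain}}\label{sec:deriv}

\noindent\textbf{The background:} For a constant input $x$ the neuron is a regenerative process, and it has a stationary version on $\R$. Its rate $\Phi(x)$ is given by Siegert's formula \cite{Siegert},
\[
\frac1{\Phi(x)}=\rho+\sqrt\pi\int_{-x/\sigma}^{(1-x)/\sigma}e^{y^2}(1+\operatorname{erf}y)\,dy .
\]
Thus $\Phi(x)$ is positive, continuous, and at most $e^{-c/\sigma^2}$ for $x\in[0,1/2]$ and small $\sigma$. We let $\nu$ be the smallest positive solution of $\nu=\Phi(\nu\int G)$. By the intermediate value theorem it exists and $\nu\le e^{-c/\sigma^2}$.

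\vspace{0.3cm}
\noindent\textbf{A neuron with a time-dependent input:} Let $\PP^{\ub}$ be the law of the stationary neuron with input $\ub$, together with its driving noise. For $\|g\|<\infty$ put
\[
\xi(g):=\frac1\sigma\int_\R(g+g')\,dW .
\]
We define $\PP^{\ub+g}$ by the density $\exp(\xi(g)-\frac12\E\xi(g)^2)$ with respect to $\PP^{\ub}$. By Girsanov's theorem, this is a neuron with input $\ub+g$ which is in the background state at time $-\infty$. If $g=0$ on $(-\infty,t_0]$, it is the neuron started at $t_0$ from the stationary law. From now on $W$ and $\xi$ refer to the Brownian motion that drives \eqref{neuron} under the measure in use, and $(\mathcal F_t)$ is the filtration generated by the neuron and the increments of $W$. Differentiating the density gives, for bounded $F$,
\begin{equation}\label{CM}
\frac{d}{d\theta}\E^{u+\theta g}[F]=\E^{u+\theta g}[F\,\xi(g)] .
\end{equation}

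The map $\Phi$ commutes with translations. The measure $\Phi(u)$ has a density, because $\PP^u$ and $\PP^{\ub}$ are equivalent. A unit interval contains at most $1+1/\rho$ spikes, so $\theta\mapsto\Phi(u+\theta g)$ is $C^1$ in total variation on bounded intervals. Its derivative at $\theta=0$ is the signed measure
\begin{equation}\label{rdot}
\dot r(f)=\E^u[M(f)\,\xi(g)] .
\end{equation}

\vspace{0.3cm}
\noindent\textbf{The network:} Each layer $n\ge1$ has $N$ neurons. They have independent noises and independent stationary states at time $0$. The first layer receives $u^1=G*r^0$, where $r^0=\nu$ on $(-\infty,0)$. Neuron $i$ of layer $n+1$ receives
\[
u^{n+1,i}=\sum_{j=1}^Nw_{ij}\,G*M^{n,j},\qquad w_{ij}\ge0,\quad\sum_jw_{ij}=1,
\]
where $M^{n,j}$ is the spike train of neuron $j$ of layer $n$ on $(0,\infty)$, extended by $\nu$ on $(-\infty,0]$. Put $\varpi^2:=\max_i\sum_jw_{ij}^2$. As for the recurrent networks of \cite{IT}, the mean-field limit holds when these sums of squares vanish.

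\begin{prop}
For fixed $\sigma$, $n$ and $\bar t$ there is a constant $C$ such that, for all $i$ and $t\le\bar t$, the variable $|u^{n,i}-u^n|(t)+|(u^{n,i}-u^n)'|(t)$ has $L^2$ norm at most $C\varpi$.
\end{prop}

\begin{proof}
Let $e_n$ be the supremum of these norms, so that $e_1=0$. Given the layers before $n$, the trains $M^{n,j}$ are independent and have a bounded number of points in $(0,\bar t\,]$. Hence $u^{n+1,i}(t)$ and its derivative have conditional variance at most $C\varpi^2$. By \eqref{rdot}, the conditional mean of $M^{n,j}$ is within $C\|g+g'\|_{L^2(0,\bar t)}$ of $r^n$ in total variation on $(0,\bar t\,]$, where $g=u^{n,j}-u^n$. Therefore $e_{n+1}\le C(\varpi+e_n)$.
\end{proof}

\section{Proof of Theorem \ref{thm:stable}: The stable packet}\label{sec:stable}

All statements below are for $\sigma$ small enough. We work in the convex sets
\[
\cU_B:=\{u\ge0:\ \|u-\ub\|\le B\},
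\]
where $B$ does not depend on $\sigma$. Every input that arises in the proofs of the three theorems is a translate of an element of one such set. There is $t_B\ge B+1$ such that $u(t)\le1/2$ for all $u\in\cU_B$ and $|t|\ge t_B$. We fix
\[
L:=12/\sigma,\qquad \ell_0:=\min\{\rho/2,\,t_1/4,\,1/2\}.
\]

\subsection{Where the neuron fires}
Let $Y_t:=\sigma\int_{-\infty}^te^{s-t}dW_s$ and $X:=u+Y$. The process $Y/\sigma$ is a stationary Ornstein--Uhlenbeck process of variance $1/2$, and
\begin{equation}\label{cov}
\E[Y_t\,\xi(g)]=g(t).
\end{equation}
Put $R_t:=\sup_{s\le t}e^{s-t}|Y_s|$ and $R_{[a,b]}:=\sup_{a\le t\le b}R_t$. Gaussian concentration and a union bound over unit intervals give
\begin{equation}\label{noise}
\PP(R_{[a,b]}\ge\sigma x)\le C(1+b-a)e^{-cx^2},\qquad x>0 .
\end{equation}
Almost surely there are spikes arbitrarily far in the past. If the neuron is active or spikes at time $t$, and $s$ is its last restart, then
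\begin{equation}\label{V}
V_t=X_t-e^{s-t}X_s,\qquad\text{so that}\qquad\big|V_t-\big(u(t)-e^{s-t}u(s)\big)\big|\le2R_t .
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{conv}
\|G*\mu\|+\operatorname*{ess\,sup}_t\,e^{\gamma|t|}|(G*\mu)''(t)|\le C\|\mu\|_* .
\end{equation}

An interval $I=(a,b]$ with $b-a\le\ell_0$ and $|a|\le B$ is a \emph{window} for $u$, with margin $\epsilon>0$, if $u\le1-\epsilon$ on $(-\infty,a]$ and one of the following holds:
\begin{itemize}
\item (\emph{grazing}) $u\le1-\epsilon$ on $[b,\infty)$;
\item (\emph{crossing}) $u(b)\ge1+\epsilon$, and $u(t)-e^{s-t}u(s)\le1-\epsilon$ whenever $t\ge s\ge a+\rho$.
\end{itemize}
Margins never depend on $\sigma$. A window contains at most one spike. Let $D:=M(I)\in\{0,1\}$, and let $T$ be the time of that spike, with $T:=b$ if $D=0$.

\begin{lem}\label{lem:window}
Let $u\ge0$ and $\|u-\ub\|<\infty$. The following hold with constants that depend only on $\epsilon$ and $\sup u$.
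\begin{itemize}
\item[(a)] If $u\le1-\epsilon$ on $(t,t+1]$, the probability of a spike in $(t,t+1]$ is at most $Ce^{-c/\sigma^2}$. If $I$ is a window, the same bound holds for a spike in $(t,t+1]\setminus I$, for every $t$.
\item[(b)] Let $I$ be a window and $\Omega_0:=\{R_{[a-2L,b]}<\epsilon/4\}$. Then $\PP(\Omega_0^c)\le Ce^{-c/\sigma^2}$. On $\Omega_0$ there is no spike in $[a-2L,a]$, and the first spike after $a$ is the first $t>a$ with $X_t+\chi_t=1$, where $\chi$ is continuous and $|\chi|\le\sigma^2$. For a crossing window, $D=1$ on $\Omega_0$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{V} and $u\ge0$, a spike at a time $t$ with $u(t)\le1-\epsilon$ requires $R_t\ge\epsilon/2$. With \eqref{noise}, this proves (a) except for spikes after a crossing window. It also excludes spikes in $[a-2L,a]$ on $\Omega_0$. On that event the last restart $s$ before $a$ satisfies $s\le a-L$. Hence $\chi_t:=-e^{s-t}X_s$ obeys $|\chi_t|\le(\sup u+R_{a-L})e^{-L}\le\sigma^2$ for $t\ge a$.

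For a crossing window we have $X_b+\chi_b>1$ on $\Omega_0$, so $D=1$. A later spike at time $t$ then follows a restart at some $s\ge a+\rho$, and by \eqref{V} it again requires $R_t\ge\epsilon/2$.
\end{proof}

The spikes outside a window are negligible, and so is their dependence on the input.

\begin{lem}\label{lem:tails}
Let $u,\tilde u\in\cU_B$, and let $\dot r$ be given by \eqref{rdot}.
\begin{itemize}
\item[(a)] $\|\dot r\|_*\le C\sigma^{-1}\|g\|$ and $\|\Phi(u)-\Phi(\tilde u)\|_*\le C\sigma^{-1}\|u-\tilde u\|$.
\item[(b)] If $u\le1-\epsilon$ on $\R$, then $\|\Phi(u)-\nu\|_*=\negl\|u-\ub\|$.
\item[(c)] If $I$ is a window for $u$, then $\|\dot r\Ind_{I^c}\|_*=\negl\|g\|$ and $\|\Phi(u)\Ind_{I^c}-\nu\|_*=\negl$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q\subset(t,t+1]$ be a set that contains a spike with probability at most $Ce^{-c/\sigma^2}$. We claim that
\begin{equation}\label{tail}
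|\dot r|(Q)=\negl\,e^{-\gamma|t|}\|g\| .
\end{equation}
Let $F=M(f\Ind_Q)$ with $|f|\le1$, and split the integral $\xi(g)$ at the times $t-L$ and $t+1$. The last part is centred and independent of $F$. The first part contributes $O(e^{-1/\sigma})e^{-\gamma|t|}\|g\|$ to $\E[F\xi(g)]$, by Proposition \ref{prop:memory} of the Appendix. By the Cauchy--Schwarz inequality, the middle part contributes at most
\[
Ce^{-c/(2\sigma^2)}\,\sigma^{-1}(L+1)^{1/2}e^{\gamma(L+1)}e^{-\gamma|t|}\|g\| .
\]
This proves \eqref{tail}.

By Lemma \ref{lem:window}(a), we may take $Q=(t,t+1]$ whenever $|t|\ge t_B+1$. For the other $t$ we use $\|\xi(g)\|_{L^2}\le C\sigma^{-1}\|g\|$. This gives the bound on $\dot r$ in (a), and the second bound follows by integration along a segment. For (b), integrate \eqref{tail} along the segment from $\ub$ to $u$. The first bound in (c) is \eqref{tail} with $Q=(t,t+1]\setminus I$. For the second, integrate as in (b) when $|t|\ge t_B+1$, and use Lemma \ref{lem:window}(a) and $\nu=\negl$ for the other $t$.
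\end{proof}

By part (b) and \eqref{conv}, the map $u\mapsto G*\Phi(u)$ sends
\[
\cQ:=\{u\ge0:\ \|u-\ub\|\le1/2\}
\]
into itself, and multiplies the distance to $\ub$ by $\negl$. So a stimulus dies out as soon as a translate of some $u^n$ lies in $\cQ$.

\subsection{The recentred map}
For $u\in\cU_B$ with a window $I$, define the mass and the mean time of the emitted volley, and the recentred input to the next layer:
\begin{equation}\label{Psi}
m=m(u):=\E D,\qquad\phi=\phi(u):=\frac{\E[DT]}{m},\qquad\Psi(u):=\sh_{\phi}\big(G*\Phi(u)\big).
\end{equation}
Here $m>0$, since $\PP^u$ and $\PP^{\ub}$ are equivalent. Put $\tau:=T-\phi$, so that $\E[D\tau]=0$ and $|\tau|\le\ell_0$. Let
\[
H:=[t_1/2,\,t_*+1],\qquad H_0:=[3t_1/4,\,t_*+1/2],
\]
and fix a smooth function $\zeta$ that is supported in $H$ and equals $1$ on $H_0$.

By Lemma \ref{lem:tails}(c) and \eqref{conv}, $\Psi(u)$ differs from $\ub+\E[D\,G(\cdot-\tau)]$ by $\negl$, both in $\|\cdot\|$ and in $|\cdot|_{2,H}$. Since $G$ is $C^4$ on the $\ell_0$-neighborhood of $H$, Taylor's formula gives
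\begin{equation}\label{shape}
\begin{aligned}
\|\Psi(u)-\ub-mG\|&\le C_G\,\E[D|\tau|]+\negl,\\
|\Psi(u)-mG|_{2,H}&\le C_G\,\E[D\tau^2]+\negl,
\end{aligned}
\end{equation}
where $C_G$ depends only on $G$.

The kernel need not be smooth at $0$. For this reason we measure perturbations in the norm
\[
\|g\|_\sigma:=|g|_{1,H}+\sigma^2\|g\|,
\]
which satisfies $\sigma^2\|g\|\le\|g\|_\sigma\le(1+\sigma^2)\|g\|$. A dot denotes the derivative at $u$ in the direction $g$, with the window held fixed.

\begin{lem}[Key lemma]\label{lem:key}
Let $u\in\cU_B$ have a window $I\subset H_0$, and suppose that $m(u)\ge c$.
\begin{itemize}
\item[(a)] We have $\|\xi(\zeta g)\|_{L^2}\le C\sigma^{-1}\|g\|_\sigma$. For every function $F$ of $(D,T)$ with $|F|\le1$,
\[
\E[F\xi(g)]=\E[F\xi(\zeta g)]+\negl\|g\|_\sigma .
\]
\item[(b)] We have $|\dot\phi|\le C\sigma^{-1}\|g\|_\sigma$ and
\[
\|\dot\Psi-\dot mG\|_\sigma\le C\,\big|\E[D\tau^2\xi(\zeta g)]\big|+C\big(\sigma+\sigma^{-1}\|D\tau\|_{L^6}^3\big)\|g\|_\sigma .
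\]
\end{itemize}
\end{lem}

The proof is given in Section \ref{sec:key}. The next lemma converts convergence of $\Psi$ into attraction.

\begin{lem}\label{lem:phase}
Let $\mathcal K\subset\cU_B$ be convex, with a common window $I\subset H_0$ and a common margin, and with $m\ge c$ on $\mathcal K$. Suppose that $v_n=\Psi^n(v_0)$ stays in $\mathcal K$ and converges geometrically to a fixed point $v\in\mathcal K$ of $\Psi$. Then $r:=\sh_{\phi(v)}\Phi(v)$ is a pulse packet with delay $d=\phi(v)$, and
\begin{equation}\label{packet}
\big\|r-\nu-m(v)\,\mathrm{Law}(\tau\mid D=1)\big\|_*=\negl .
\end{equation}
Every stimulus for which some $u^k$ is a translate of $v_0$ is attracted to $r$, with the same geometric ratio.
\end{lem}

\begin{proof}
We have $G*r=\Psi(v)=v$, so $\Phi(G*r)=\sh_{-d}\,r$. Lemma \ref{lem:tails}(c) gives \eqref{packet}. Next, $v_n=\sh_{c_n}u^{k+n}$ with $c_{n+1}-c_n=\phi(v_n)$. The function $\phi$ is Lipschitz on $\mathcal K$, so $c_n-nd$ converges geometrically to some $c_\infty$. By \eqref{conv}, the maps $x\mapsto\sh_xv_n$ are Lipschitz near $x=0$ for $\|\cdot\|$, uniformly in $n\ge1$. Hence $\sh_{nd+c_\infty}u^{k+n}\to v$ geometrically, and we conclude by Lemma \ref{lem:tails}(a).
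\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}\label{sec:pfstable}
Let $I^\sharp=(a,b]$ be centred at $t_1$, with $b<t_*$ and $b-a\le\ell_0$. We take it short enough that \eqref{single} remains true with $a$ in place of $t_1$, which is possible because $G$ is Lipschitz. There is then $\delta_1>0$ with the following property. If
\begin{equation}\label{close}
\sup_\R\big(|u-G|+|u'-G'|\big)\le2\delta_1,
\end{equation}
then $I^\sharp$ is a crossing window for $u$ with a fixed margin, and $u'\ge c$ on $I^\sharp$. Let $t_u\in I^\sharp$ solve $u(t_u)=1$. On $\Omega_0$ we have $D=1$ and
\begin{equation}\label{hit}
u(T)-u(t_u)=-Y_T-\chi_T,
\end{equation}
so $c|T-t_u|\le R_{[a,b]}+\sigma^2$. By \eqref{noise}, for every $k<\infty$,
\begin{equation}\label{narrow}
1-m=\negl,\qquad\|D(T-t_u)\|_{L^k}+\|D\tau\|_{L^k}\le C_k\sigma .
\end{equation}

Define the closed convex set
\[
\cA:=\{u\ge0:\ \|u-\ub-G\|\le\delta_1\}.
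\]
Its elements satisfy \eqref{close}. By \eqref{shape} and \eqref{narrow}, $\|\Psi(u)-\ub-G\|\le C\sigma$ on $\cA$, so $\Psi(\cA)\subset\cA$. Moreover
\[
\dot m=-\E[(1-D)\xi(g)]=\negl\|g\|_\sigma,\qquad\big|\E[D\tau^2\xi(\zeta g)]\big|\le C\sigma^2\cdot\sigma^{-1}\|g\|_\sigma .
\]
Lemma \ref{lem:key}(b) now gives $\|\dot\Psi\|_\sigma\le C\sigma\|g\|_\sigma$. Thus $\Psi$ is a contraction of $\cA$ with ratio $C\sigma$. Let $u^\sharp$ be its fixed point, and let $r^\sharp$ be the packet given by Lemma \ref{lem:phase}. A stimulus is attracted to $r^\sharp$ as soon as a translate of some $u^n$ lies in $\cA$.

If $r^0$ is a $\delta$-volley of mass $m$, with $\delta\le\ell_0$, then \eqref{conv} and the regularity of $G$ give
\begin{equation}\label{volley}
\|u^1-\ub-mG\|+|u^1-mG|_{2,H}\le C\delta+\ub .
\end{equation}
In particular $u^1\in\cA$ when $\delta$ is small and $m\ge1-\delta$.

Finally take $u=u^\sharp$. Then $\|u-\ub-G\|\le C\sigma$, so $t_u\to t_1$. The law of $Y/\sigma$ does not depend on $\sigma$ and $T-t_u\to0$ in probability, so $(Y_T-Y_{t_u})/\sigma\to0$ in probability. By \eqref{hit},
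\[
\frac{D(T-t_u)}{\sigma}+\frac{Y_{t_u}}{\sigma G'(t_1)}\to0
\]
in probability, and by \eqref{narrow} also in $L^1$. Hence $\phi=t_u+o(\sigma)$, and the remaining claims follow from \eqref{packet}. \qed

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}
\textit{Part (a).} The bound on $\xi(\zeta g)$ follows from the It\^o isometry. The function $(1-\zeta)g$ vanishes on $[a,b]$. Put $a':=a-L-1$. Using a smooth cutoff, write $(1-\zeta)g=g_1+g_2+g_3$, with $\|g_i\|\le C\|g\|$ and with supports in $(-\infty,a-L]$, $[a',a]$ and $[b,\infty)$ respectively. Then $\E[F\xi(g_3)]=0$, since $F$ is $\mathcal F_b$-measurable. Also $\E[F\xi(g_1)]=\negl\|g\|$ by Proposition \ref{prop:memory}.

For $g_2$, consider the potential obtained by ignoring the threshold on $[a',a]$:
\[
\hat V:=X_a+e^{a'-a}(V_{a'}-X_{a'}),
\]
where $V_{a'}:=0$ if the neuron is refractory. It is a function of $\mathcal F_{a'}$ and of $Y_a-e^{a'-a}Y_{a'}$. This last variable and $\xi(g_2)$ are jointly Gaussian and independent of $\mathcal F_{a'}$. By \eqref{cov} their covariance is $g_2(a)-e^{a'-a}g_2(a')=0$. So $\xi(g_2)$ is independent of $\hat V$.

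By the Markov property, $\E[F\mid\mathcal F_a]=f(\Xi_a)$, where $\Xi_a$ is the state of the neuron and $|f|\le1$. Extend $f$ by $0$ to potentials in $[1,\infty)$. On $\Omega_0$ the neuron is active on $[a',a]$, so $\Xi_a=\hat V$. Hence
\[
\big|\E[F\xi(g_2)]\big|=\big|\E\big[(f(\Xi_a)-f(\hat V))\,\xi(g_2)\big]\big|\le C\,\PP(\Omega_0^c)^{1/2}\sigma^{-1}\|g\| .
\]
Since $\|g\|\le\sigma^{-2}\|g\|_\sigma$, this proves (a).

\vspace{0.2cm}
\noindent\textit{Part (b).} By \eqref{CM}, $\dot m=\E[D\xi(g)]$ and $m\dot\phi=\E[D\tau\xi(g)]$. So part (a) gives
\begin{equation}\label{phidot}
|\dot m|\le C\sigma^{-1}\|g\|_\sigma,\qquad|\dot\phi|\le\big(C\sigma^{-1}\|D\tau\|_{L^2}+\negl\big)\|g\|_\sigma .
\end{equation}
We differentiate $\Psi(u)(t)=\ub+G*(\Phi(u)-\nu)(t+\phi)$, and its $t$-derivative, in the direction $g$. This is legitimate because $G''$ is bounded and $\Phi(u)-\nu$ has an $L^1$ density that depends continuously on $u$. Using Lemma \ref{lem:tails}(c) and \eqref{conv} for the part outside $I$, we find
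\begin{equation}\label{Psidot}
\dot\Psi(t)=\E[D\,G(t-\tau)\,\xi(g)]+\dot\phi\;\E[D\,G'(t-\tau)],
\end{equation}
up to an error whose norm $\|\cdot\|$ is $\negl\|g\|_\sigma$. By part (a) and \eqref{phidot}, $\|\dot\Psi\|\le C\sigma^{-1}\|g\|_\sigma$. Therefore $\sigma^2\|\dot\Psi-\dot mG\|\le C\sigma\|g\|_\sigma$.

For $t\in H$ we have
\begin{align*}
G(t-\tau)&=G(t)-\tau G'(t)+\tfrac12\tau^2G''(t)+O(|\tau|^3),\\
\E[D\,G'(t-\tau)]&=mG'(t)+O(\E[D\tau^2]),
\end{align*}
and the $t$-derivatives of the remainders obey the same bounds. When these are inserted in \eqref{Psidot}, the terms $-G'(t)\E[D\tau\xi(g)]$ and $m\dot\phi\,G'(t)$ cancel. What remains of $\dot\Psi-\dot mG$ is $\frac12G''(t)\E[D\tau^2\xi(g)]$ and the two remainders. By part (a) and \eqref{phidot}, each remainder contributes at most $(C\sigma^{-1}\|D\tau\|_{L^6}^3+\negl)\|g\|_\sigma$ in $|\cdot|_{1,H}$. A last use of part (a) replaces $\xi(g)$ by $\xi(\zeta g)$ in the main term. \qed

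\subsection{Proof of Corollary \ref{cor}}
We may assume that $\eta$ is small. Let $\bar t:=\lceil(e^{cN}+1)(t_*+1)\rceil$. Let $\bar M^n$ be the average spike train of layer $n$ on $(0,\bar t\,]$, extended by $\nu$ elsewhere, and let $\bar M^0$ be the stimulus. Say that layer $n$ is \emph{good at} $c_n$ if $\bar M^n$ gives mass at least $1-\eta$ to $[c_n-\sqrt\sigma,c_n+\sqrt\sigma]$, and mass at most $\eta$ to the rest of each interval $(k,k+1]$, $k\in\mathbb Z$. Layer $0$ is good at $c_0=0$.

Suppose that layer $n$ is good at $c_n\in[0,nt_*]$. A neuron fires at most once in an interval of length $2\sqrt\sigma$. So $v:=\sh_{c_n}(G*\bar M^n)$ and $v'$ are uniformly within $C(\eta+\sqrt\sigma)$ of $G$ and $G'$, and $v$ satisfies \eqref{close}. Put $c_{n+1}:=c_n+t_v$.

Given the first $n$ layers, the neurons of layer $n+1$ are independent and identically distributed. Lemma \ref{lem:window} and \eqref{narrow} use only \eqref{close}, so they apply here. For small $\sigma$, each neuron fires within $\sqrt\sigma$ of $c_{n+1}$ with probability at least $1-\eta/2$, and its mean number of other spikes in any $(k,k+1]$ is at most $\eta/2$. By Hoeffding's inequality, layer $n+1$ is good at $c_{n+1}$ except with probability $(\bar t+1)e^{-c'N}$, where $c'>0$ depends only on $\eta$ and $\rho$. We sum over the layers and take $c=c'/4$. \qed

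\section{Proof of Theorems \ref{thm:saddle} and \ref{thm:sep}: The saddle and the separatrix}\label{sec:saddle}

\subsection{Notation}
We say that an input \emph{dies} or \emph{ignites} if its orbit under $u\mapsto G*\Phi(u)$ contains a translate of an element of $\cQ$ or of $\cA$, respectively.

Fix a profile $p$ and an admissible $\bar\lambda$. After a translation we may assume that $t_p=t_*$. Put $\kappa_p:=-p''(t_*)$. Choose a closed interval $H_p\subset H_0$, centred at $t_*$ and of length at most $\ell_0$, on which $p$ is $C^2$ and $p''\le-\kappa_p/2$. Everything below applies in particular to $p=\hat G$ and $\bar\lambda=A$.

\subsection{Inputs away from the critical level}

\begin{lem}\label{lem:soft}
There are $\delta_p,K_p>0$ with the following property. Let $u\ge0$ satisfy
\[
\|u-\ub-\lambda p\|+|u-\lambda p|_{2,H_p}\le\delta_p\quad\text{for some }\lambda\in[0,\bar\lambda].
\]
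If $\max u\le1-K_p\sigma$, then $u$ dies. If $\max u\ge1+K_p\sigma$, then $u$ ignites. Otherwise $u$ has a window, with margin bounded below, for which $\E[D\tau^2]\le C\sigma$.
\end{lem}

\begin{proof}
By \eqref{shape} there is $\eta>0$ such that, for any window of length at most $\eta$, we have $\Psi(u)\in\cQ$ if $m\le\eta$ and $\Psi(u)\in\cA$ if $m\ge1-\eta$. By compactness of $[0,\bar\lambda]$, it suffices to treat the inputs $u$ in a small neighborhood of $\ub+\lambda p$, for each fixed $\lambda$.

If $\lambda<1$, then $u\le1-\epsilon$, and $u$ dies by Lemma \ref{lem:tails}(b).

If $\lambda>1$, then $\max u\ge1+\epsilon$. The function $\lambda p$ crosses $1$ no earlier than $\bar\lambda p$ does, so $\lambda$ is admissible too. Hence a short enough interval around this crossing is a crossing window for all nearby $u$. Then $m=1-\negl$, and $u$ ignites.

If $\lambda=1$, take an interval $(a,b]\subset H_p$ centred at $t_*$, of length at most $\eta$. For all nearby $u$ it is a grazing window, it contains the maximum point $t_u$ of $u$, and $u''\le-\kappa_p/4$ almost everywhere on it. By Lemma \ref{lem:window}(b), on $\Omega_0$ we have
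\begin{align*}
\max u+Y_{t_u}\ge1+\sigma^2\ &\Longrightarrow\ D=1,\\
D=1\ &\Longrightarrow\ \tfrac18\kappa_p(T-t_u)^2\le\max u-1+R_{[a,b]}+\sigma^2 .
\end{align*}
Take $K_p$ large. If $\max u\ge1+K_p\sigma$, the first implication gives $m\ge1-\eta$. If $\max u\le1-K_p\sigma$, the second one and \eqref{noise} give $m\le\eta$. In the remaining case the second one gives $\E[D\tau^2]\le\E[D(T-t_u)^2]\le C\sigma$.
\end{proof}

\subsection{Inputs at the critical level}
Fix $K>1+\max\{K_p,K_{\hat G},|h_*|\}$. Put $h(u):=(u(t_*)-1)/\sigma$ and
\begin{equation}\label{C}
\cC_p:=\big\{u\ge0:\ \|u-\ub-p\|\le\sigma^{1/3},\ \ |u-p|_{2,H_p}\le\sigma^{2/3},\ \ |h(u)|\le K\big\},\qquad\cC:=\cC_{\hat G}.
\end{equation}
These sets are closed and convex. The interval $H_p$, without its left end point, is a grazing window for every $u\in\cC_p$, with a fixed margin. We use it to define $m$, $\phi$ and $\Psi$ on $\cC_p$. We realize the Gaussian variable $Z$ as $Y_{t_*}/\sigma$.

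\begin{lem}\label{lem:rank}
Uniformly in $u\in\cC_p$, with $h=h(u)$ and for every $k<\infty$,
\begin{equation}\label{frozen}
D-\Ind_{\{Z+h>0\}}\to0,\qquad\frac{D(T-t_*)}{\sqrt\sigma}+\Big(\frac{2(Z+h)_+}{\kappa_p}\Big)^{1/2}\to0\qquad\text{in }L^k .
\end{equation}
In particular $m(u)=q(h)+o(1)$ and $\|D\tau\|_{L^k}\le C_k\sqrt\sigma$. Moreover, let $u,\tilde u\in\cC_p$ and put
\[
g:=\tilde u-u,\qquad\Gamma:=\Psi(\tilde u)-\Psi(u),\qquad\Delta:=m(\tilde u)-m(u).
\]
Then, for some number $\bar q\in[c,C]$,
\begin{align}
\sigma\Delta&=\bar q\,g(t_*)+o(1)\|g\|_\sigma,\label{rank1}\\
\|\Gamma-\Delta G\|_\sigma&\le C|g(t_*)|+o(1)\|g\|_\sigma.\label{rank2}
\end{align}
\end{lem}

We prove this in Section \ref{sec:rank}, and first draw two consequences. The first describes how an orbit can leave the critical level.

\begin{lem}\label{lem:exit}
Let $u\in\cC_p$, or let $u$ be as in the last case of Lemma \ref{lem:soft}. Put $v:=\Psi(u)$. Then
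\begin{equation}\label{hnext}
h(v)=\frac{A\,m(u)-1}{\sigma}+O(1).
\end{equation}
If $h(v)>K$, then $v$ ignites. If $h(v)<-K$, then $v$ dies. Otherwise $v\in\cC$.
\end{lem}

\begin{proof}
In both cases $\E[D\tau^2]\le C\sigma$, so \eqref{shape} gives
\begin{equation}\label{vclose}
\|v-\ub-mG\|\le C\sqrt\sigma,\qquad|v-mG|_{2,H}\le C\sigma .
\end{equation}
This implies \eqref{hnext}. If $|h(v)|\le K$, then $m=1/A+O(\sigma)$, and so $v\in\cC$.

In the other cases we apply Lemma \ref{lem:soft} to $v$, with the profile $\hat G$ and $\lambda=mA$. If $h(v)>K$, it shows at once that $v$ ignites. Let $h(v)<-K$. If $mA\le1/2$, then $\max v\le3/4$. If $mA>1/2$, then $v$ has its maximum in $H_{\hat G}$, it is uniformly strictly concave there, and $v'(t_*)=O(\sigma)$. Hence $\max v=v(t_*)+O(\sigma^2)$. Either way $\max v\le1-K_{\hat G}\sigma$, and $v$ dies.
\end{proof}

The second consequence is a cone condition of the kind used in the Hadamard--Perron theorem \cite{KH}.

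\begin{lem}\label{lem:cone}
There is $\beta\in(0,A/(4\|G\|)]$ such that, in the notation of Lemma \ref{lem:rank}, the following hold.
\begin{itemize}
\item[(a)] Let $\beta'>0$ be fixed. If $g(t_*)\ge\beta'\|g\|_\sigma$, then $\Gamma(t_*)\ge\beta\|\Gamma\|_\sigma$ and $\Gamma(t_*)\ge c\,g(t_*)/\sigma$.
\item[(b)] If $|g(t_*)|\le\beta\|g\|_\sigma$ and $|\Gamma(t_*)|\le\beta\|\Gamma\|_\sigma$, then $\|\Gamma\|_\sigma\le\frac12\|g\|_\sigma$.
\end{itemize}
The same $\beta$ can be used for $\cC_p$ and for $\cC$.
\end{lem}

\begin{proof}
Write $E:=\|\Gamma-\Delta G\|_\sigma$. Then
\begin{equation}\label{tri}
|\Gamma(t_*)-A\Delta|\le E,\qquad\|\Gamma\|_\sigma\le2\|G\|\,|\Delta|+E .
\end{equation}
In case (a), \eqref{rank1} gives $\sigma\Delta\ge c\,g(t_*)$, and then \eqref{rank2} gives $E\le C\sigma\Delta$. Both claims follow from \eqref{tri}.

In case (b), \eqref{rank2} gives $E\le(C\beta+o(1))\|g\|_\sigma$. By \eqref{tri},
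\[
A|\Delta|\le\beta\|\Gamma\|_\sigma+E\le\tfrac12A|\Delta|+2E .
\]
So $\|\Gamma\|_\sigma\le(1+8\|G\|/A)E$, which is at most $\frac12\|g\|_\sigma$ if $\beta$ is small enough.
\end{proof}

\subsection{Proof of Theorems \ref{thm:saddle} and \ref{thm:sep}}
\textit{Step 1: Orbits that stay in $\cC$.} Let $g_n$ be the difference of two $\Psi$-orbits that stay in $\cC$ for ever. Suppose that $|g_n(t_*)|>\beta\|g_n\|_\sigma$ for some $n$. Lemma \ref{lem:cone}(a), applied to $g_n$ or $-g_n$, then shows that $|g_k(t_*)|\to\infty$. This contradicts $|g_k(t_*)|\le2K\sigma$. So Lemma \ref{lem:cone}(b) applies at every step, and $\|g_n\|_\sigma\le2^{-n}\|g_0\|_\sigma$.

Comparing an orbit $(v_n)$ with $(v_{n+1})$, we see that it converges geometrically. Its limit lies in $\cC$, and it is a fixed point because $\Psi$ is continuous by Lemma \ref{lem:rank}. Any two such orbits have the same limit.

\vspace{0.2cm}
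\noindent\textit{Step 2: One critical amplitude.} Let $v_1(\lambda):=\ub+\lambda p$ and $\Lambda_1:=\{\lambda:|h(v_1(\lambda))|\le K\}$. We construct compact intervals $\Lambda_1\supset\Lambda_2\supset\cdots$ such that $v_n(\lambda):=\Psi^{n-1}(v_1(\lambda))$ has the following properties.
\begin{itemize}
\item[(1)] $v_n$ is a continuous map from $\Lambda_n$ to $\cC$ (to $\cC_p$ if $n=1$), and $h\circ v_n$ maps $\Lambda_n$ onto $[-K,K]$.
\item[(2)] If $\lambda<\lambda'$ lie in $\Lambda_n$, then $g=v_n(\lambda')-v_n(\lambda)$ satisfies $g(t_*)\ge2^{n-1}(\lambda'-\lambda)$ and $g(t_*)\ge\beta'\|g\|_\sigma$, where $\beta':=\min\{\beta,1/(2\|p\|)\}$.
\item[(3)] The amplitudes in $[0,\bar\lambda]$ to the left of $\Lambda_n$ die, and those to the right ignite.
\end{itemize}
For $n=1$, properties (1) and (2) are clear, and (3) is Lemma \ref{lem:soft}.

Assume them for $n$. By Lemma \ref{lem:cone}(a), $v_{n+1}$ satisfies (2) on all of $\Lambda_n$. So $h\circ v_{n+1}$ is continuous and strictly increasing there. At the end points of $\Lambda_n$ we have $m=q(\pm K)+o(1)$, and $q(-K)<1/A<q(K)$. By \eqref{hnext}, $h\circ v_{n+1}$ is below $-K$ at the left end and above $K$ at the right end. Let $\Lambda_{n+1}$ be the preimage of $[-K,K]$. Then (1) and (3) follow from Lemma \ref{lem:exit}.

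By (2), the length of $\Lambda_n$ is at most $2^{2-n}K\sigma$. So the intervals shrink to a single point $\lambda_c$. Smaller amplitudes die and larger ones ignite, while $v_n(\lambda_c)\in\cC$ for all $n\ge2$. Since $|h(v_2(\lambda_c))|\le K$, \eqref{hnext} and Lemma \ref{lem:rank} give $q(h(v_1(\lambda_c)))=1/A+o(1)$. Hence $h(v_1(\lambda_c))\to h_*$, that is, $\lambda_c=1+h_*\sigma+o(\sigma)$.

\vspace{0.2cm}
\noindent\textit{Step 3: The saddle.} Take $p=\hat G$. Step 2 provides an orbit that stays in $\cC$, so by Step 1 the map $\Psi$ has a unique fixed point $u^\flat$ in $\cC$. Let $r^\flat$ be the packet given by Lemma \ref{lem:phase}. By \eqref{hnext}, $m(u^\flat)=1/A+O(\sigma)$, and therefore $h(u^\flat)\to h_*$. Theorem \ref{thm:saddle}(d) now follows from \eqref{packet} and \eqref{frozen}, since $\kappa_{\hat G}=|G''(t_*)|/A$. For fixed $\delta$ and small $\sigma$, both $r^\sharp$ and $r^\flat$ are $\delta$-volleys. They are not translates of each other, since their masses differ.

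Let $r^0$ be a $\delta$-volley with $\delta$ small. By \eqref{volley}, Lemma \ref{lem:soft} applies to $u^1$. By that lemma and Lemma \ref{lem:exit}, either $u^1$ dies, or it ignites, or its recentred orbit stays in $\cC$ from the second layer on. In the last case $r^0$ is attracted to $r^\flat$, by Step 1 and Lemma \ref{lem:phase}. This proves Theorem \ref{thm:saddle}(b).

If the $\delta$-volley $r$ is a pulse packet, its orbit consists of its translates, so it does not die out. Hence $\sh_{c_n}r-\nu$ converges in total variation to $r^\sharp-\nu$ or $r^\flat-\nu$, for some sequence $(c_n)$. This sequence is bounded, because $r-\nu$ is a finite measure and the limit is not zero. So $r$ is a translate of $r^\sharp$ or $r^\flat$, which proves (a).

In (c) the first input is $u^\flat+\theta g$, with $g:=G*(r^\flat\Ind_{[-\delta,\delta]})$. By (d), $\|g-\hat G\|=o(1)$, so $g(t_*)\ge\beta\|g\|_\sigma$. By \eqref{vclose} and $h(u^\flat)\to h_*$, the fixed point satisfies the three inequalities in \eqref{C} strictly. Hence $u^\flat+\theta g\in\cC$ for small $|\theta|$. By Lemma \ref{lem:cone}(a), as long as the orbit stays in $\cC$, its difference from $u^\flat$ at $t_*$ keeps the sign of $\theta$ and grows geometrically. So $h$ leaves $[-K,K]$ on the corresponding side, and Lemma \ref{lem:exit} gives (c).

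\vspace{0.2cm}
\noindent\textit{Step 4: General stimuli.} Let $p=G*\mu$. Step 2 proves Theorem \ref{thm:sep} except for the behavior at $\lambda_c$. By Step 1 and Lemma \ref{lem:phase}, the critical stimulus is attracted to a pulse packet. As in Step 3, this packet is a $\delta$-volley of mass $1/A+o(1)$. By Theorem \ref{thm:saddle}(a) it is a translate of $r^\flat$. \qed

\subsection{Proof of Lemma \ref{lem:rank}}\label{sec:rank}
\textit{Step 1: The noise is frozen near the peak.} For $u\in\cC_p$ and $t\in H_p$ we have $u(t)-u(t_*)=p(t)-1+O(\sigma^{2/3}|t-t_*|)$. Write $t=t_*+\sqrt\sigma\,y$ and
\[
x(y):=\frac{X_t+\chi_t-1}{\sigma}.
\]
On $\Omega_0$ the neuron fires in the window exactly when $x$ has a zero there, and $T$ corresponds to the first zero. On the whole window,
\[
x(y)\le K+R_{H_p}/\sigma+\sigma+\sigma^{1/6}|y|-\kappa_py^2/4 .
\]
So $D(T-t_*)^2/\sigma\le C(1+R_{H_p}/\sigma)$ on $\Omega_0$. By \eqref{noise}, $D(T-t_*)/\sqrt\sigma$ is bounded in every $L^k$.

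The process $Y/\sigma$ is continuous, with a law that does not depend on $\sigma$. Hence, for each fixed $y_0$,
\[
\Ind_{\Omega_0}\sup_{|y|\le y_0}\big|x(y)-(h+Z-\kappa_py^2/2)\big|\to0
\]
in probability, uniformly in $u$. The limiting parabola is negative if $Z+h<0$. If $Z+h>0$, it first changes sign at $y=-(2(Z+h)/\kappa_p)^{1/2}$. Since $Z$ has a bounded density, \eqref{frozen} holds in probability. The moment bound upgrades this to $L^k$. In particular $m\ge c$, $\phi-t_*=O(\sqrt\sigma)$ and $\|D\tau\|_{L^k}=O(\sqrt\sigma)$.

\vspace{0.2cm}
\noindent\textit{Step 2: The derivatives.} By \eqref{frozen}, $D\tau^2/\sigma=f_u(Z)+o(1)$ in $L^2$, where
\[
f_u(Z):=\Ind_{\{Z+h>0\}}\Big(\big(2(Z+h)_+/\kappa_p\big)^{1/2}+\frac{\phi-t_*}{\sqrt\sigma}\Big)^2
\]
is bounded in $L^2$. The pair $(Z,\xi(\zeta g))$ is Gaussian, with covariance $g(t_*)/\sigma$ by \eqref{cov}. Since $Z$ has variance $1/2$, every $f$ with $f(Z)\in L^2$ satisfies
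\[
\E[f(Z)\,\xi(\zeta g)]=2\,\E[Zf(Z)]\,g(t_*)/\sigma .
\]
For $f(Z)=\Ind_{\{Z+h>0\}}$ we have $2\E[Zf(Z)]=q'(h)$. We bound the errors by the Cauchy--Schwarz inequality and Lemma \ref{lem:key}(a), and obtain
\[
\sigma\dot m=q'(h)\,g(t_*)+o(1)\|g\|_\sigma,\qquad\big|\E[D\tau^2\xi(\zeta g)]\big|\le C|g(t_*)|+o(1)\|g\|_\sigma .
\]
Since $\sigma^{-1}\|D\tau\|_{L^6}^3=O(\sqrt\sigma)$, Lemma \ref{lem:key}(b) gives
\[
\|\dot\Psi-\dot mG\|_\sigma\le C|g(t_*)|+o(1)\|g\|_\sigma .
\]
Integrating along the segment from $u$ to $\tilde u$, which lies in $\cC_p$, yields \eqref{rank1} and \eqref{rank2}. The number $\bar q$ is an average of values of $q'$ on $[-K,K]$. \qed

\section{Conclusion}\label{sec:concl}
For small noise, the mean-field synfire chain has the all-or-none behavior seen in simulations. A volley that drives the mean potential across the threshold is sharpened to a width of order $\sigma$, and the layer map then contracts modulo translations. A volley that only grazes the threshold is governed by one number, the height of the peak measured in units of $\sigma$. This number is the only unstable coordinate, which is why the separatrix is sharp.

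Several questions remain open. We do not know how far the two packets persist as $\sigma$ grows, and we have not treated the regime $A=1+O(\sigma)$, where they are expected to merge. If \eqref{single} fails, a neuron can fire several times per volley and further packets may appear. The argument also uses white noise through \eqref{CM}, so a shot-noise background would need a different sensitivity formula.

\section{Appendix}

\subsection{Loss of memory for a single neuron}

\begin{prop}\label{prop:memory}
Let $u\in\cU_B$, and let $F$ be a function of the spikes after time $t$, with $|F|\le1$. For small $\sigma$ and $L=12/\sigma$,
\[
\Big|\E^u\Big[F\cdot\frac1\sigma\int_{-\infty}^{t-L}(g+g')\,dW\Big]\Big|\le Ce^{-1/\sigma}e^{-\gamma|t|}\|g\| .
\]
\end{prop}

\begin{proof}
The state $\Xi_t$ of the neuron is its potential if it is active, and the time since its last spike if it is refractory. It is a Markov process, with transition kernels $P_{s,t}$. We set $V=0$ in refractory states and use the weight $w:=1+|V|$. As in \cite{HM}, we work with the weighted total variation norm $\|\pi\|_w:=\int w\,d|\pi|$. Put $\ell:=1/\sigma$.

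\vspace{0.2cm}
\noindent\textit{Step 1: One block.} Consider a time interval of length $\ell$, which we label $[0,\ell]$, and start the neuron from a state $x$. Let $Y^0_t:=\sigma\int_0^te^{s-t}dW_s$, $X^0:=u+Y^0$ and $R^0:=\sup_{[0,\ell]}|Y^0|$. The variable $R^0$ obeys a bound of the form \eqref{noise}. On any active interval $[s,t]$,
\begin{equation}\label{active}
V_t=X^0_t+e^{s-t}(V_s-X_s^0).
\end{equation}
Hence $w(\Xi_t)\le w(x)+\sup u+2R^0$, and so $\|\pi P_{0,t}\|_w\le C\|\pi\|_w$ for all $t\le\ell$.

Now assume that $u\le1/2$ on the block, and consider the event $\{R^0\le1/10\}$. By \eqref{active}, $V_t\le0.6+e^{-t}$ if the neuron has been active since time $0$, and $V_t\le0.7$ after a restart. So there is no spike in $[1,\ell]$. With $s_0:=1+\rho$, it follows that on this event $\Xi_\ell$ equals
\[
\hat V:=X^0_\ell+e^{s_0-\ell}(V_{s_0}-X^0_{s_0}).
\]
The laws of $\Xi_\ell$ and $\hat V$ therefore differ by at most $Ce^{-c/\sigma^2}w(x)$ in $\|\cdot\|_w$.

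Given the past up to $s_0$, the variable $\hat V$ is Gaussian. Its variance is deterministic and of order $\sigma^2$, and its mean is $u(\ell)+e^{s_0-\ell}(V_{s_0}-u(s_0))$. Let $\pi_0$ be the Gaussian law with the same variance and mean $u(\ell)$. Shifting $\pi_0$ by $z$ changes it by at most $C|z|/\sigma$ in $\|\cdot\|_w$. Hence
\[
\|P_{0,\ell}(x,\cdot)-\pi_0\|_w\le C\sigma^{-1}e^{-\ell}w(x)\le e^{-\ell/3}w(x).
\]
Since $\pi_0$ does not depend on $x$, we get $\|\pi P_{0,\ell}\|_w\le e^{-\ell/3}\|\pi\|_w$ for every signed measure $\pi$ of total mass zero.

\vspace{0.2cm}
\noindent\textit{Step 2: Long times.} Let $t-s\ge L=12\ell$. Cut $[s,t]$ into blocks of length $\ell$ and a shorter remainder. At most two blocks meet $[-t_B,t_B]$. So at least $(t-s)/\ell-3\ge\frac34(t-s)/\ell$ blocks contract, and for $\pi$ of mass zero
\begin{equation}\label{mix}
\|\pi P_{s,t}\|_w\le Ce^{-(t-s)/4}\|\pi\|_w .
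\end{equation}

For $k\ge0$ put $s_k:=t-L-k$ and $\xi_k:=\sigma^{-1}\int_{s_k-1}^{s_k}(g+g')\,dW$. The signed measure $\pi_k:=\E[\xi_k;\,\Xi_{s_k}\in\cdot\,]$ has mass zero. By \eqref{V} and \eqref{noise}, $w(\Xi_{s_k})$ is bounded in $L^2$. Hence
\[
\|\pi_k\|_w\le C\|\xi_k\|_{L^2}\le C\sigma^{-1}e^{\gamma(L+k)}e^{-\gamma|t|}\|g\| .
\]
By the Markov property, $|\E[F\xi_k]|\le\|\pi_kP_{s_k,t}\|_w$. We apply \eqref{mix}, use $\gamma\le1/8$ and sum over $k$. The result is at most $C\sigma^{-1}e^{-L/8}e^{-\gamma|t|}\|g\|$, and $L/8=3/(2\sigma)$.
\end{proof}

\subsection{Nomenclature}
\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Symbol}&\textbf{Introduced in}\\ \hline
$\|\cdot\|,\ \|\cdot\|_*,\ |\cdot|_{1,H},\ |\cdot|_{2,H},\ \sh_c$&Section 1\\
$\Phi,\ G,\ A,\ t_1,\ t_*,\ \nu,\ \ub,\ q,\ h_*,\ \hat G$&Section \ref{sec:main}\\
$\xi(g),\ \dot r$&Section \ref{sec:deriv}\\
$\cU_B,\ L,\ X,\ Y,\ R,\ D,\ T,\ \Omega_0,\ \cQ$&Sections 4 and 4.1\\
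$m,\ \phi,\ \tau,\ \Psi,\ H,\ \zeta,\ \|\cdot\|_\sigma$&Section 4.2\\
$\cA$&Section \ref{sec:pfstable}\\
$H_p,\ \kappa_p,\ h,\ \cC_p,\ \cC$&Sections 5.1 and 5.3\\ \hline
\end{tabular}
\end{center}

\end{document}
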